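\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath,amsfonts,enumerate}

\newtheorem{de}{Definition}
\newtheorem{te}[de]{Theorem}
\newtheorem{pr}[de]{Proposition}
\newtheorem{lm}[de]{Lemma}
\newtheorem{cj}[de]{Conjecture}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NV}{NV}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Eu}{Eu}
\newenvironment{pf}{\noindent\emph{Proof.}}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{A short proof of the holomorphy conjecture for\\ nondegenerate surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \emph{\noindent \textbf{Abstract.---}
Denef's holomorphy conjecture predicts that Igusa's zeta function, twisted by a character of order $d$, has no poles unless $d$ divides the order of an eigenvalue of monodromy. For polynomials in three variables that are nondegenerate w.r.t.\ their Newton polyhedron, this is a theorem of Castryck, Ibadula and Lemahieu. We give a simpler proof, for both the local and the global zeta function, in which no candidate pole is examined. By inclusion--exclusion we write the coefficients of the zeta function in terms of complete character sums attached to faces. We then read Varchenko's formula on a triangulation that uses every lattice point. In the absence of eigenvalues this leaves only a linear and a quadratic kind of sum, and both vanish.
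}}

\section{Introduction}

Fix a $p$-adic field $K$ with valuation ring $R$, maximal ideal $P=\pi R$ and residue field $\F_q$. We write $z\in K^\times$ as $\pi^{\ord(z)}\ac(z)$ and put $|z|=q^{-\ord(z)}$. To a non-constant polynomial $f\in K[x_1,\dots,x_n]$ and a character $\chi$ of $R^\times$ of finite order one attaches the \emph{local} and the \emph{global Igusa zeta function}
\[
Z_{f,0}(\chi,s)=\int_{P^n}\chi(\ac f)\,|f|^s\,|dx|,\qquad
Z_{f}(\chi,s)=\int_{R^n}\chi(\ac f)\,|f|^s\,|dx|.
\]
Here $|dx|$ is the Haar measure giving $R^n$ volume $1$, and the integrand is $0$ where $f$ vanishes. The integrals converge for $\real(s)>0$, and by a theorem of Igusa they are rational in $q^{-s}$.

When $f$ is defined over a number field $F\subset\C$, the poles are expected to be governed by the monodromy of $f$ as a complex polynomial. One form of this expectation is due to Denef (\cite[Conjecture 4.4.2]{D91}).

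\begin{cj}[\textbf{Holomorphy conjecture}]\label{conj}
For all but finitely many non-archimedean completions $K$ of $F$ the following holds. If $Z_{f,0}(\chi,s)$ (resp.\ $Z_f(\chi,s)$) has a pole, then $f$ has, at some complex point of $f^{-1}\{0\}$, an eigenvalue of monodromy whose order is a multiple of the order of $\chi$.
\end{cj}

Veys settled the case of curves in \cite{Ve}. Suspensions were studied by Denef and Veys in \cite{DV}, and homogeneous polynomials by Rodrigues and Veys in \cite{RV}. Recently, Artal Bartolo, Gonz\'alez P\'erez, Gonz\'alez Villa and Le\'on Cardenal treated the topological version for suspensions of curves and for L\^e--Yomdin surface singularities (\cite{AGGL}). The case of nondegenerate surface singularities is the main theorem of Castryck, Ibadula and Lemahieu in \cite{CIL}, and we know of no other proof of it. They establish divisibility relations between normalized volumes, apply these case by case to produce eigenvalues, and then cancel the remaining candidate poles for each configuration of so-called $B_1$-facets and $X_2$-facets.

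In this article we reprove their theorem (Theorem \ref{main}) with two changes of method. First, we work with the coefficients of the zeta function and not with its poles. A coefficient is an integral over a finite union of boxes, and inclusion--exclusion replaces the study of configurations of facets. Second, we triangulate the compact facets using all their lattice points and not only their vertices. Every normalized volume is then $1$, so that Varchenko's formula becomes a count of triangles, segments and points. The outcome is that, without a suitable eigenvalue, $Z_{f,0}(\chi,s)$ is zero and $Z_f(\chi,s)$ is constant, as one expects from \cite{D93}. Section \ref{secprelim} recalls the formulas of Varchenko and A'Campo, which are the only results beyond textbook level that the proof uses. Section \ref{seccoef} contains the inclusion--exclusion, Section \ref{secsums} two elementary character sums, and Section \ref{secproof} the proof itself.

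Several ingredients come from earlier work. Lemahieu and Van Proeyen (\cite{LVP}) introduced $B_1$-facets, grouped the factors of Varchenko's formula by triangles, and used general points of the coordinate axes. Larson, Payne and Stapledon (\cite{LPS}) have a non-negative formula for eigenvalues in every dimension. The use of Hensel's lemma in Section \ref{seccoef} follows Denef and Hoornaert (\cite{DH}). Our removable faces are a form of the cancellation along $B_1$-faces found in \cite{LVP,BV,ELT,Q,LPS}. The $X_2$-facets, and the ideas behind the character sums, are from \cite{CIL}.

As in \cite{CIL}, the theorem is stated under the following assumptions, which are harmless for Conjecture \ref{conj}.
\begin{itemize}
\item The coefficients of $f$ lie in the ring of integers $\mathcal O_F$, and $f$ remains nondegenerate modulo $P$. After scaling $f$, this discards finitely many $K$.
\item The character $\chi$ is non-trivial, and trivial on $1+P$. For almost all $K$, the characters that are non-trivial on $1+P$ have constant zeta functions (\cite[Theorem 3.3]{D91}).
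\end{itemize}
From now on $n=3$, and $d\geq2$ is the order of $\chi$. We view $\chi$ as a character of $\F_q^\times$, extended by $\chi(0)=0$. A bar denotes reduction modulo $P$.

\section{Nondegenerate polynomials and their monodromy}\label{secprelim}

\subsection{The Newton polyhedron}

We write $x,y,z$ or $x_1,x_2,x_3$ both for the variables and for the coordinates on the space of exponents. Let $f\in\mathcal O_F[x,y,z]$ be non-zero with $f(0)=0$. Its \emph{Newton polyhedron} $\Gamma$ is the convex hull of $\operatorname{supp}f+\R_{\geq0}^3$. For $a\in\R^3_{\geq0}$, let $N(a)$ be the minimum of $a\cdot v$ over $v\in\Gamma$, and let $\Gamma(a)$ be the face where it is attained. This face is compact if and only if all $a_i$ are positive.

A facet $\tau$ equals $\Gamma(a)$ for a unique primitive $a\in\Z_{\geq0}^3$, its \emph{normal}, and we put $N(\tau)=N(a)$. The coordinate $x_i$ is bounded on $\tau$ if and only if $a_i>0$. The facets with $N(\tau)=0$ are the non-empty sets $\Gamma\cap\{x_i=0\}$. We call these \emph{coordinate facets}, and all others \emph{inner facets}. Given a face $\sigma$, the vectors $a$ with $\sigma\subset\Gamma(a)$ are the non-negative combinations of the normals of the facets containing $\sigma$. An \emph{axis vertex} is a vertex lying on a coordinate axis.

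\subsection{Nondegeneracy}

For a face $\sigma$, let $f_\sigma$ be the sum of the terms of $f$ with exponent in $\sigma$. One says that $f$ is \emph{nondegenerate over $\C$ w.r.t.\ $\sigma$} if $f_\sigma$ and its partial derivatives have no common zero in $(\C^\times)^3$. Nondegeneracy of $\bar f$ over $\F_q$ is the same condition for $\bar f_\sigma$ on $(\F_q^\times)^3$. We always assume that we are in one of two situations:
\begin{itemize}
\item the \emph{local case}: both conditions hold for all compact faces of $\Gamma$;
\item the \emph{global case}: both conditions hold for all faces, including $\Gamma$ itself.
\end{itemize}
In particular, the coefficient of $f$ at a vertex of $\Gamma$ is a unit of $R$.

\subsection{Monodromy at the origin}

For $p\in f^{-1}\{0\}$, let $h_i$ be the monodromy on the $i$th cohomology group of the Milnor fibre at $p$, and let $\zeta_{f,p}(T)=\prod_i\det(1-Th_i)^{(-1)^i}$. We denote by $\mu_p(e)$ the order of $\zeta_{f,p}$ at a primitive $e$th root of unity. If $\mu_p(e)\neq0$, then $f$ has an eigenvalue of monodromy of order $e$ at $p$.

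The \emph{V-faces} of $\Gamma$ are the compact facets, the compact edges contained in a coordinate plane, and the axis vertices. For a V-face $\sigma$, let $N(\sigma)$ be its lattice distance from the origin inside the coordinate subspace that it spans, and let $\NV(\sigma)$ be its normalized volume (equal to $1$ for a vertex). Varchenko's formula (\cite[Theorem 4.1]{Va}) reads
\[
\zeta_{f,0}(T)=\prod_{\sigma\text{ V-face}}\bigl(1-T^{N(\sigma)}\bigr)^{(-1)^{\dim\sigma}\NV(\sigma)}.
\]

We fix a triangulation of each compact facet in which every lattice point of the facet is a vertex, and we call its triangles \emph{V-triangles}. Likewise we cut the one-dimensional V-faces into primitive segments, called \emph{V-segments}. All these pieces have normalized volume $1$. Each inherits the number $N$ of its V-face, which is then the absolute value of the $3\times3$, resp.\ $2\times2$, determinant of its vertices. We call a face or a piece \emph{$e$-divisible} if $e$ divides its number $N$. The formula becomes
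\begin{equation}\label{varchenko}
\begin{split}
\mu_0(e)={}&\#\{e\text{-divisible V-triangles}\}-\#\{e\text{-divisible V-segments}\}\\
&+\#\{e\text{-divisible axis vertices}\}.
\end{split}
\end{equation}

\subsection{Monodromy along an axis}

Let $h:Y\to\C^3$ be a proper map from a smooth variety that is an isomorphism outside $f^{-1}\{0\}$, and suppose that $f\circ h$ has normal crossings near $h^{-1}(p)$. Let $Y_N$ be the set of points of $h^{-1}(p)$ at which $f\circ h$ is the $N$th power of a local coordinate. A'Campo's formula (\cite{A}) states that
\[
\zeta_{f,p}(T)=\prod_{N\geq1}(1-T^N)^{\Eu(Y_N)},
\]
where $\Eu$ is the Euler characteristic.

We apply it on the $z$-axis. Write $f=\sum c_{ij}(z)x^iy^j$, let $\Gamma'$ be the projection of $\Gamma$ to the $(x,y)$-plane, and suppose that $\Gamma'$ has a compact edge. For such an edge $\varepsilon$, with consecutive lattice points $w_0,\dots,w_\ell$, let $N(\varepsilon)$ be the number $N$ of the facet of $\Gamma$ above it, and put
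\[
g_\varepsilon(u,z)=\sum_{k=0}^{\ell}c_{w_k}(z)u^k,\qquad
r_\varepsilon(t)=\#\{u\in\C^\times\mid g_\varepsilon(u,t)=0\}.
\]
We call $t\in\C^\times$ \emph{general} if $r_\varepsilon(t)$ equals the lattice length $\ell$ of $\varepsilon$ for every $\varepsilon$.

\begin{lm}\label{axis}
All but finitely many $t$ are general. Let $t$ be general or, in the global case, any element of $\C^\times$. Then no $g_\varepsilon(u,t)$ vanishes identically, and
\[
\mu_{(0,0,t)}(e)=\#\{\text{axis vertices }v\in e\Z^2\text{ of }\Gamma'\text{ with }c_v(t)\neq0\}-\sum_{e\mid N(\varepsilon)}r_\varepsilon(t).
\]
\end{lm}

\begin{pf}
Expand the $\ell$ roots $u$ of $g_\varepsilon$ as Puiseux series in $z$. Their leading terms are given by the roots of the polynomials attached to the compact edges of the facet above $\varepsilon$. These roots are simple by nondegeneracy. So the $\ell$ series are distinct and non-zero, which gives the first assertion (compare \cite[Lemma 9]{LVP}).

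For $t$ as in the statement we have, by generality or by nondegeneracy:
\begin{enumerate}[(i)]
\item for each vertex $v$ of $\Gamma'$, the polynomial $c_v$ vanishes at $t$ to order at most $1$;
\item each $g_\varepsilon$ has non-zero differential at its zeros in $\C^\times\times\{t\}$.
\end{enumerate}
Suppose that $z-t$ divides $g_\varepsilon$. By (i) the quotient has non-zero extreme coefficients at $z=t$. It therefore has a zero in $\C^\times\times\{t\}$, which contradicts (ii).

Take the toric modification of $\C^2$ given by a regular subdivision of the normal fan of $\Gamma'$, and let $h$ be its product with the $z$-line. It is an isomorphism outside the $z$-axis, on which $f$ vanishes. The fibre over $(0,0,t)$ is a chain of projective lines $E_b$, indexed by the primitive generators $b\in\Z_{>0}^2$ of the rays, and $f\circ h$ has multiplicity $N(b,0)>0$ along $E_b\times\C$. Up to a unit, the strict transform of $f$ restricts to $g_\varepsilon(u,z)$ on the open orbit of $E_b$ (times the $z$-line) if $b$ is normal to $\varepsilon$. On every other orbit of the chain it restricts to some $c_v(z)$. Hence (i) and (ii) give normal crossings.

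The sets $Y_N$ are made up of three kinds of pieces. Each $\varepsilon$ gives $\C^\times$ minus $r_\varepsilon(t)$ points, with $N=N(\varepsilon)$. The other open orbits give $\C^\times$ or nothing. Finally, an end point of the chain occurs exactly when the corresponding outer vertex $v$ of $\Gamma'$ lies on an axis and $c_v(t)\neq0$. If, say, $v=(0,k)$, then this point lies on an $E_b$ with $b_2=1$, so $N=k$. Now apply A'Campo's formula.
\end{pf}

\section{A preliminary result on the coefficients of the zeta function}\label{seccoef}

Write $Z_{f,0}(\chi,s)$ in the local case, and $Z_f(\chi,s)$ in the global case, as $\sum_{m\geq0}I_mq^{-ms}$. Thus $I_m$ is the integral of $\chi(\ac f)$ over the part of $P^3$, resp.\ $R^3$, where $\ord f=m$. Put $\Lambda=\Z_{>0}^3$, resp.\ $\Lambda=\Z_{\geq0}^3$. To a face $\sigma$ we attach the sum
\[
S(\sigma)=\sum_{(x,y,z)\in\F_q^3}\chi\bigl(\bar f_\sigma(x,y,z)\bigr),
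\]
which runs over the whole affine space and not only over the torus.

\begin{de}\label{defrem}
A face $\sigma$ is \emph{removable} if it lies in a coordinate plane $\{x_i=0\}$ such that
\begin{enumerate}[(a)]
\item $x_i$ is bounded on every inner facet containing $\sigma$, and
\item some lattice point $B\in\Gamma$ with $B_i=1$ lies on all facets containing $\sigma$ other than $\Gamma\cap\{x_i=0\}$.
\end{enumerate}
\end{de}

\begin{pr}\label{boxes}
For $m\geq1$, the coefficient $I_m$ is a linear combination of sums $S(\Gamma(a))$ in which $a\in\Lambda$, $N(a)=m$, and $\Gamma(a)$ is not removable.
\end{pr}

\begin{pf}
Write $\pi^au=(\pi^{a_1}u_1,\pi^{a_2}u_2,\pi^{a_3}u_3)$. Up to a null set, the domain of integration is the disjoint union of the sets $\pi^a(R^\times)^3$ with $a\in\Lambda$. We have $f(\pi^au)=\pi^{N(a)}g(u)$, where $g$ is a polynomial over $R$ with $\bar g=\bar f_{\Gamma(a)}$.

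Suppose that $N(a)<m$, and consider a residue class modulo $P$ in $(R^\times)^3$. If $\bar g$ is non-zero on it, then $\ord f<m$ there. Otherwise, by nondegeneracy and Hensel's lemma, $g$ maps the Haar measure of the class to a Haar measure of $P$. As $\chi$ is non-trivial, the class again contributes $0$ to $I_m$.

We may therefore integrate over the union of the boxes $\pi^bR^3$ with $b\in\Lambda$ and $N(b)\geq m$. It suffices to take those $b$ that are minimal for the componentwise order, and by Dickson's lemma these form a finite set $M$. The boxes indexed by a non-empty subset $J\subset M$ intersect in $\pi^aR^3$, where $a$ is the componentwise maximum of $J$. This box contributes $0$ if $N(a)>m$, and $q^{-a_1-a_2-a_3-3}S(\Gamma(a))$ if $N(a)=m$. By inclusion--exclusion, it remains to show that in the latter case $\sigma=\Gamma(a)$ is not removable.

Suppose that it is, with $i$ and $B$ as in Definition \ref{defrem}, and pick $b\in J$ with $b_i=a_i$. For $v\in\sigma$ we have $m\leq b\cdot v\leq a\cdot v=m$, so $\sigma\subset\Gamma(b)$. Moreover, if $b_j<a_j$, then $j\neq i$ and $\sigma\subset\{x_j=0\}$, so that $B_j=0$ by (b). Since $B\notin\sigma$, it follows that
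\[
b\cdot B=a\cdot B\geq m+1.
\]
Write $b=b'+\lambda\mathbf 1_i$, where $\mathbf 1_i$ is the $i$th unit vector and $b'$ is a non-negative combination of the normals of the facets in (b). These facets contain both $\sigma$ and $B$, so $N(b')=b'\cdot B=m$, and hence $\lambda\geq1$. As $m>0$, an inner facet occurs in $b'$, so $b'_i>0$ by (a). Now $b-\mathbf 1_i\geq b'$ shows that $b-\mathbf 1_i\in\Lambda$ and $N(b-\mathbf 1_i)\geq m$. This contradicts the minimality of $b$.
\end{pf}

\section{Two character sums}\label{secsums}

We will use freely that $\sum_{x\in\F_q}\chi(cx^k)=0$ when $d\nmid k$. The next two facts are standard; compare \cite[Section 4]{CIL}.

\begin{lm}\label{scaling}
Let $b\in\Z^3$ be such that $b\cdot v$ has the same value $N$ for all $v\in\sigma$. If $S(\sigma)\neq0$, then $d\mid N$.
\end{lm}

\begin{pf}
For $t\in\F_q^\times$, the substitution $x_i\mapsto t^{b_i}x_i$ gives $S(\sigma)=\chi(t)^NS(\sigma)$.
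\end{pf}

\begin{lm}\label{conic}
Let $Q$ be a binary quadratic form over $\F_q$ with non-zero discriminant, and let $c\in\F_q$. Then
\[
\sum_{x,y\in\F_q}\chi(c+Q(x,y))=\pm q\,\chi(c),
\]
where the sign is $+$ if $Q$ has a non-trivial zero, and $-$ otherwise.
\end{lm}

\begin{pf}
The form is equivalent to $xy$ or to the norm form of $\F_{q^2}$. It takes each non-zero value $q-1$ times, resp.\ $q+1$ times, and it takes the value zero $2q-1$ times, resp.\ once. Now use $\sum_{t\in\F_q}\chi(c+t)=0$.
\end{pf}

\section{A proof of the holomorphy conjecture for nondegenerate surfaces}\label{secproof}

Let $W$ be a neighbourhood of the origin of $\C^3$ in the local case, and let $W=\C^3$ in the global case. In Subsections \ref{subnc}--\ref{subrem} we assume:
\begin{quote}
(H)\quad No eigenvalue of monodromy at a point $p\in f^{-1}\{0\}\cap W$ has order divisible by $d$.
\end{quote}
Then $\mu_p(e)=0$ for all these $p$ and all multiples $e$ of $d$. We will deduce that every $d$-divisible inner facet has one of the following two shapes, each understood up to a permutation of the coordinates.

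\begin{de}
An inner facet is \emph{linear} if it is
\begin{itemize}
\item a triangle with two vertices in $\{x=0\}$ and one in $\{x=1\}$, or
\item the facet above an edge $[(0,k),(1,l)]$ of $\Gamma'$.
\end{itemize}
Its \emph{base} is its edge in $\{x=0\}$, and its \emph{apex} is its vertex in $\{x=1\}$. An inner facet is \emph{quadratic} if it is
\begin{itemize}
\item a triangle with vertices $(2,0,\alpha)$, $(0,2,\gamma)$, $(0,0,k)$, where $d\nmid k$, whose only further lattice point is the midpoint of the first two vertices, or
\item the facet above an edge $[(0,2),(2,0)]$ of $\Gamma'$.
\end{itemize}
Its \emph{bases} are its edges in $\{x=0\}$ and in $\{y=0\}$.
\end{de}

Linear facets are the $B_1$-facets of \cite{LVP}, and compact quadratic facets are $X_2$-facets in the sense of \cite{CIL}. A non-compact quadratic facet has vertices $(2,0,\alpha)$ and $(0,2,\gamma)$, and possibly a third one above $(1,1)$.

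\subsection{Determination of the non-compact facets}\label{subnc}

\begin{pr}\label{noncompact}
A non-compact $d$-divisible inner facet $\tau$ is either linear, with $N(\tau)=k$, or quadratic, with $N(\tau)=d=2$. In the global case, moreover, $c_{1l}$, resp.\ $c_{11}^2-4c_{20}c_{02}$, is a monomial in $z$.
\end{pr}

\begin{pf}
Put $e=N(\tau)$. If the normal of $\tau$ were a unit vector, then $f$ would be the $e$th power of a local coordinate at a general point of a coordinate plane, contradicting (H). So we may assume that $\tau$ lies above a compact edge $\varepsilon$ of $\Gamma'$.

Cut the compact edges of $\Gamma'$ into primitive segments, and apply Lemma \ref{axis} with a small general $t$. It shows that $\Gamma'$ has as many $e$-divisible segments as axis vertices in $e\Z^2$. Each such vertex lies on exactly one segment, which is $e$-divisible, and no primitive segment has both ends in $e\Z^2$. Hence every segment of $\varepsilon$ ends in such a vertex. If that vertex is, say, $(0,k)$, and the other end is $(i,l)$, then $e=ik$ divides $k$. So $i=1$ and $e=k$. As $\varepsilon$ has only two endpoints, it consists of one segment, or of two segments that meet in $(1,1)$. This proves the first assertion.

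In the global case, apply Lemma \ref{axis} with $e=d$ and any $t\in\C^\times$, and group each axis vertex with the compact edge that contains it. This writes $0$ as a sum with one term for each $d$-divisible edge, and we have just listed these edges. Recall that $g_\varepsilon(u,t)$ is not identically zero. The term of $[(0,k),(1,l)]$ is therefore $1$ if $c_{1l}(t)=0$, and $0$ otherwise. The term of $[(0,2),(2,0)]$ is $2$ minus the number of zeros in $\mathbb P^1$ of $c_{20}(t)x^2+c_{11}(t)xy+c_{02}(t)y^2$. All terms are non-negative, so all vanish. Thus the polynomial in the statement has no root in $\C^\times$.
\end{pf}

\subsection{Determination of the compact facets}

A \emph{$B_1$-triangle} is a lattice triangle with one side, its base, in a plane $\{x_i=0\}$ and with the opposite vertex, its apex, in $\{x_i=1\}$. A \emph{tile} is a V-triangle or a non-compact inner facet. Every V-segment lies on exactly one tile, and every axis vertex on at least one. If the two sides of a tile at an axis vertex both lie in coordinate planes, then the vertex lies on no other tile, because this tile and the two coordinate facets surround it.

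\begin{pr}\label{count}
\begin{enumerate}[(a)]
\item Every $d$-divisible V-triangle is a $B_1$-triangle.
\item Every $d$-divisible axis vertex lies on only one tile. In particular, every edge of $\Gamma$ through it is contained in a coordinate plane.
\end{enumerate}
\end{pr}

\begin{pf}
Let $\theta$ be a V-triangle. If it has a side $\sigma$ in $\{x_i=0\}$, with opposite vertex $B$, then expanding the determinant gives
\begin{equation}\label{height}
N(\theta)=B_i\,N(\sigma).
\end{equation}
If it has two sides $\sigma,\sigma'$ in coordinate planes, we may write its vertices as $v=(0,0,k)$, $(i,0,*)$ and $(0,j,*)$. The cross product of the two edge vectors at $v$ is primitive, since $\NV(\theta)=1$, and it is divisible by $\gcd(i,j)$. So $\gcd(i,j)=1$, and
\begin{equation}\label{gcd}
\gcd(N(\sigma),N(\sigma'))=\gcd(ik,jk)=N(v).
\end{equation}

Let $e$ be a multiple of $d$. For a tile $\theta$, let $w(\theta)$ be the total contribution to (\ref{varchenko}) of $\theta$ itself (if it is a V-triangle), of the V-segments on $\theta$, and of the axis vertices that lie on $\theta$ and on no other tile. Then
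\begin{equation}\label{sum}
0=\mu_0(e)=\sum_\theta w(\theta)+\#\{e\text{-divisible axis vertices on at least two tiles}\}.
\end{equation}
We claim that $w(\theta)\geq0$. Let $r$ be the number of $e$-divisible V-segments on $\theta$. We may assume that $r\geq1$.

If $\theta$ is a V-triangle, then it is $e$-divisible by (\ref{height}). By (\ref{gcd}), any two of the $r$ segments meet in an $e$-divisible axis vertex, and this vertex lies on no other tile. So $w(\theta)\geq1-r+\binom r2\geq0$.

If $\theta$ is non-compact, say with a V-segment in $\{z=0\}$, then its normal is $(a_1,a_2,0)$ with $a_1,a_2>0$. So all its V-segments lie in $\{z=0\}$ and have the same number $N$ as $\theta$. By Proposition \ref{noncompact}, each of them ends in its own axis vertex, again with this number $N$. The other side of $\theta$ at that vertex is a vertical half-line in a coordinate plane, so the vertex lies on no other tile. Thus $w(\theta)\geq-r+r=0$.

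Hence every term of (\ref{sum}) is zero. Taking $e=d$ gives (b). For (a), let $\theta$ be a $d$-divisible V-triangle and take $e=N(\theta)$. Then $w(\theta)=0$ forces $r\geq1$, and (\ref{height}) gives $B_i=1$.
\end{pf}

\begin{pr}\label{compact}
A compact $d$-divisible facet $\tau$ is linear or quadratic.
\end{pr}

\begin{pf}
By Proposition \ref{count}(a), all V-triangles in $\tau$ are $B_1$-triangles. Note that $\tau$ meets the coordinate planes only in its boundary $\partial\tau$.

We first show that $\tau$ has no interior lattice point. Such a point would be the apex of all V-triangles around it, and their bases would make up $\partial\tau$. So the point would be $(1,1,1)$, and $\tau$ would have vertices $(k_1,0,0)$, $(0,k_2,0)$, $(0,0,k_3)$ with $\sum1/k_i=1$. Up to order, the solutions are $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. In each of them $N(\tau)=\operatorname{lcm}(k_1,k_2,k_3)$ is one of the $k_i$. This gives a $d$-divisible axis vertex on two tiles, contradicting Proposition \ref{count}(b).

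Let $\Pi$ be maximal among the $B_1$-triangles that are unions of V-triangles of $\tau$, say with base in $\{x=0\}$ and apex $B$. If $\Pi=\tau$, then $\tau$ is linear. Otherwise some side $BD$ of $\Pi$ is not in $\partial\tau$. This side is primitive, so it separates V-triangles $ABD\subset\Pi$ and $BCD\not\subset\Pi$ of $\tau$, where $A$ and $D$ lie in $\{x=0\}$. By maximality $C\notin\{x=0\}$. The base of $BCD$ is $BC$ or $CD$, so we may assume that it lies in $\{y=0\}$. We now describe points by their projections to the $(x,y)$-plane, which determine them on $\tau$.

Suppose that the base is $BC$. Then $B=(1,0)$, $D=(0,1)$ and $C=(j,0)$ with $j\geq2$, so the third vertex of $\Pi$ is $(0,0)$. But then $\Pi\cup BCD$ is a larger $B_1$-triangle, with apex $D$.

So the base is $CD$, which means that $D=(0,0)$, $B=(1,1)$, $A=(0,i)$ and $C=(j,0)$. Put $k=N(D)$. The determinants of the two V-triangles give $N(\tau)=ik=jk$. Since $D$ lies on two tiles, we have $d\nmid k$, and so $i=j\geq2$. As $B$ is not interior to $\tau$, it follows that $i=j=2$, and that the segment $AC$, with midpoint $B$, lies in $\partial\tau$. Hence $\tau=ACD$ is quadratic.
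\end{pf}

\subsection{On removable faces}\label{subrem}

\begin{lm}\label{removable}
The bases of the $d$-divisible inner facets are removable, and so are the vertices of $\Gamma$ in $d\Z^3$.
\end{lm}

\begin{pf}
Let $\tau$ have a base in $\{x=0\}$. This edge lies only on $\tau$ and on a coordinate facet. On $\tau$ the coordinate $x$ is bounded, and it equals $1$ at some lattice point. So the base is removable.

Let $v\in d\Z^3$ be a vertex. Every inner facet through $v$ is $d$-divisible, hence linear or quadratic. As no coordinate of $v$ equals $1$, each of these facets has a base through $v$. If $v$ is an axis vertex, it lies on two coordinate facets and, by Proposition \ref{count}(b), on one inner facet. If not, it lies on a single coordinate facet. That facet has two edges at $v$, so at most two inner facets pass through $v$. In both cases $v$ lies on exactly three facets. We may assume that one of them lies in $\{x=0\}$, and that each inner one has a base through $v$ in this plane. This gives condition (a) of Definition \ref{defrem}.

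The other two facets meet in an edge through $v$, and we need a lattice point with $x=1$ on it. If one of the two is linear, take its apex. If one is compact and quadratic, then $v\neq(0,0,k)$ because $d\nmid k$, and we take the midpoint of the edge. Otherwise, up to exchanging $y$ and $z$, one lies in $\{x+y=2\}$ and the other in $\{x+z=2\}$ or in $\{z=0\}$. Then take $(1,1,1)$, resp.\ $(1,1,0)$.
\end{pf}

\subsection{The main theorem}

\begin{te}\label{main}
Let $F$ be a number field, and let $f\in\mathcal O_F[x,y,z]$ be a non-zero polynomial with $f(0)=0$. Let $K$ be a non-archimedean completion of $F$ with residue field $\F_q$. Assume that $f$ over $\C$ and $\bar f$ over $\F_q$ are nondegenerate w.r.t.\ the compact faces (resp.\ all faces) of the Newton polyhedron of $f$. Let $\chi$ be a character of $R^\times$ of order $d\geq2$ that is trivial on $1+P$.

If \emph{(H)} holds, then $Z_{f,0}(\chi,s)=0$ (resp.\ $Z_f(\chi,s)$ is constant). In particular, if this zeta function has a pole, then $d$ divides the order of an eigenvalue of monodromy of $f$ at some point of $f^{-1}\{0\}$.
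\end{te}

\begin{pf}
In the local case $I_0=0$, since $f(P^3)\subset P$. By Proposition \ref{boxes}, it therefore suffices to show that $S(\sigma)=0$ for every non-removable face $\sigma=\Gamma(a)$ with $a\in\Lambda$ and $N(a)>0$. Such a face lies on an inner facet $\tau$, and it can be non-compact only in the global case.

Suppose that $S(\sigma)\neq0$. By Lemma \ref{scaling}, the facet $\tau$ is $d$-divisible, so it is linear or quadratic by Propositions \ref{noncompact} and \ref{compact}. By the same lemma, a coordinate that is constant on $\sigma$ is a multiple of $d$. So $\sigma$ is not a half-line through an apex, and by Lemma \ref{removable} it is neither a vertex nor a base. Up to a permutation of the coordinates, two cases remain.

\medskip
\noindent\textsc{Case 1: $\sigma$ is a linear facet, or an edge with one vertex in $\{x=0\}$ and one in $\{x=1\}$.}

Let $(1,i,j)$ be the vertex in $\{x=1\}$. Then $f_\sigma=g(y,z)+c\,xy^iz^j$ with $c\in R^\times$; for non-compact $\sigma$ this is the last assertion of Proposition \ref{noncompact}. Summing over $x$ first gives
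\[
S(\sigma)=q\sum_{y^iz^j=0}\chi(\bar g(y,z)).
\]
The sum runs over the line $y=0$ if $i>0$, and over the line $z=0$ if $j>0$. The origin contributes nothing, so by symmetry it is enough to treat the line $y=0$, with $i>0$. Since $N(a)>0$, the face $\sigma$ meets the $z$-axis in at most one point. So $g(0,z)$ is either $0$ or a multiple of $z^k$, where $(0,0,k)$ is a vertex of $\sigma$. In the second case, the edge from $(0,0,k)$ to $(1,i,j)$ lies in no coordinate plane, so $d\nmid k$ by Proposition \ref{count}(b). Either way the sum over the line is $0$, and $S(\sigma)=0$.

\medskip
\noindent\textsc{Case 2: $\tau$ is quadratic, and $\sigma$ is $\tau$ or an edge from $(2,0,\alpha)$ to $(0,2,\gamma)$.}

Now $f_\sigma=cz^k+Q_z(x,y)$, where $Q_z$ is a quadratic form with coefficients in $R[z]$, and where the term $cz^k$ is present only if $\sigma$ is a triangle. Let $(1,1,\beta)$ be the lowest point of $\sigma$ above $(1,1)$, so that $2\beta$ is an integer and $2\beta\leq\alpha+\gamma$. The coefficient $\delta$ of $z^{2\beta}$ in the discriminant of $Q_z$ is a unit:
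\begin{itemize}
\item If $(1,1,\beta)$ is a vertex, then $\delta$ is the square of its coefficient.
\item If $\beta\notin\Z$, then $\delta$ is $-4$ times the product of two vertex coefficients. Here $\tau$ is non-compact, so $d=2$, and $q$ is odd because $d\mid q-1$.
\item Otherwise $(1,1,\beta)$ is a lattice point in the middle of an edge $\varepsilon$. If $\bar\delta=0$, then $\bar f_\varepsilon$ is a constant times $z^\alpha(x-\rho yz^{\beta-\alpha})^2$ with $\rho\in\F_q^\times$, contradicting nondegeneracy.
\end{itemize}
The discriminant is a monomial. This is clear for compact $\sigma$, and otherwise it follows from Proposition \ref{noncompact}. So it equals $\delta z^{2\beta}$.

For fixed $z\neq0$, Lemma \ref{conic} evaluates the sum over $x$ and $y$. The result is $0$ if $\sigma$ is not a triangle. If it is, the result is $\pm q\chi(\bar cz^k)$, and the sign does not depend on $z$ because $Q_z(x,y)=z^\alpha Q_1(x,z^{\beta-\alpha}y)$. As $d\nmid k$, these terms add up to $0$.

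For $z=0$ we are left with $\sum_{x,y}\chi(\bar Q_0(x,y))$. If $\beta=0$, this vanishes by Lemma \ref{conic}. If $\beta>0$, then either $Q_0=0$ or, up to symmetry, $\alpha=0$ and $Q_0$ is a multiple of $x^2$. In the latter case, the edge from $(2,0,0)$ through $(1,1,\beta)$ lies in no coordinate plane. So $d\nmid2$ by Proposition \ref{count}(b), and the sum vanishes again.

In both cases $S(\sigma)=0$, a contradiction.
\end{pf}

We end with an example showing that the global case needs the special points of the axes in Lemma \ref{axis}. The polynomial $f=y^d+x(z-1)$ is nondegenerate w.r.t.\ all faces, and its only inner facet is a non-compact $B_1$-facet. Integrating first over $x$ and $z$ gives
\[
Z_f(\chi,s)=q^{-1}\int_R|y|^{ds+d}\,|dy|=\frac{q^{-1}(1-q^{-1})}{1-q^{-ds-d-1}},
\]
and the eigenvalues of order $d$ occur only at $(0,0,1)$. The arXiv version of \cite{CIL} treats the candidate pole of such a facet as a false pole (Subsection 5.2 there, Fact 7 and Case 1). The last assertion of Proposition \ref{noncompact} supplies what that step needs.

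\end{document}
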